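\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\Y{\mathcal{Y}}
\def\LL{\mathbf{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title[Complete Intersections in Flag Varieties]{Complete Intersections in Flag Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general Fano complete intersections in any flag variety $G/P$ are separably rationally connected, with no restriction on the degrees or on the characteristic. More generally, we determine the maximal rationally connected fibration of every generic complete intersection in $G/P$. Its description does not depend on the characteristic, and its general fibers are separably rationally connected.
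\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $p\ge 0$. A \emph{flag variety} is a quotient $G/P$, where $G$ is a semisimple group of any type and $P$ is a reduced parabolic subgroup.

\begin{definition}[\cite{Kollar} II.3, IV.3]
Let $Y$ be a smooth connected projective variety. A nonconstant map $g:\P^1\to Y$ is \emph{free} if $g^*TY$ is globally generated, and \emph{very free} if $g^*TY$ is ample.

We call $Y$ \emph{separably rationally connected} (SRC) if it is a point or carries a very free curve. We call it \emph{rationally chain connected} if any two geometric points lie on a connected union of rational curves.
\end{definition}

An SRC variety is rationally chain connected, and in characteristic zero the two notions agree. Smooth Fano varieties are rationally chain connected in every characteristic \cite{Campana, KMM}. Koll\'ar asked whether they are always SRC. Waldron and Witaszek \cite{WW} recently found a smooth Fano fourfold with no free rational curve, so the question has to be decided family by family. We consider the following case.

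\begin{question}\label{q}
Is a general Fano complete intersection in a flag variety SRC in every characteristic?
\end{question}

In $\P^n$ the answer is yes. This is due to Zhu \cite{Zhu} for hypersurfaces, and to Chen--Zhu \cite{CZ} and Tian \cite{Tian} in any codimension. Coskun and Smith \cite{CS} answered the question for flag varieties of type $A$ and for products of projective spaces, assuming that every equation has degree at least three in every generator of the Picard group. Under the same kind of degree bound, their method applies to other homogeneous spaces containing a suitable very free rational normal curve. Starr and Tian \cite[Remark 13]{ST} indicate a criterion for smooth intersections of ample divisors in $G/P$. It excludes index one, and it needs $p$ to exceed the degrees and to be prime to a certain enumerative invariant. Neither result covers, for instance, the linear sections of index one of a Grassmannian. We answer Question \ref{q} in full.

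\begin{theorem}\label{fano}
Let $L_1,\dots,L_c$ be nef line bundles on a flag variety $X$. If some complete intersection of type $(L_1,\dots,L_c)$ is a smooth Fano variety, then a general one is SRC.
\end{theorem}

Every effective divisor on $X$ is nef, so all complete intersections are allowed. The theorem concerns general members, and we make no claim about every smooth member.

Theorem \ref{fano} is a special case of a classification. Write $X=X_I$, where $I$ is the set of simple roots outside the Levi factor of $P$, and let $H_\alpha$, $\alpha\in I$, be the fundamental line bundles. Each subset $J\subset I$ gives a projection $X\to X_J$ to a smaller flag variety, and $X_\emptyset$ is a point. A \emph{type} is a tuple $\LL=(L_1,\dots,L_c)$ of nontrivial nef line bundles
$$L_i=\sum_{\alpha\in I}d_{i\alpha}H_\alpha .$$
Put $J_i=\{\alpha: d_{i\alpha}>0\}$. Then $L_i$ descends to $X_J$ exactly when $J_i\subset J$. We say that $J$ is \emph{nef for $\LL$} if
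$$K_{X_J}+\sum_{J_i\subset J}L_i$$
is nef on $X_J$. There is a largest such subset $J_0$, possibly empty (Lemma \ref{largest}). It depends only on the root system, on $I$ and on the integers $d_{i\alpha}$. The \emph{generic} complete intersection of type $\LL$ means the geometric generic fiber of the universal family.

\begin{theorem}\label{main}
Let $Y\subset X$ be the generic complete intersection of type $\LL$. Let $Y_0\subset X_{J_0}$ be cut out by those equations of $Y$ with $J_i\subset J_0$.
\begin{enumerate}
\item The projection $Y\to Y_0$ is surjective. Its general fiber over each component of $Y_0$ is SRC.
\item No component of $Y_0$ is uniruled. Moreover, $Y_0$ is a single point only if $J_0=\emptyset$.
\end{enumerate}
\end{theorem}

Thus $Y\to Y_0$ is the maximal rationally connected fibration of $Y$. For $X=\P^n$, the non-uniruledness in (2) is a theorem of Riedl and Woolf \cite{RW}.

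\begin{cor}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item a general complete intersection of type $\LL$ is SRC;
\item the generic complete intersection of type $\LL$ is nonempty and rationally chain connected;
\item no nonempty subset of $I$ is nef for $\LL$.
\end{enumerate}
In particular, these conditions do not depend on the characteristic. Also, if the generic complete intersection is uniruled, then it carries a free curve.
\end{cor}

The case of Picard number one does not use homogeneity.

\begin{theorem}\label{rankone}
Let $X$ be an SRC variety with $\Pic X=\mathbb{Z}H$, where $H$ is very ample, and write $-K_X=rH$. Assume that $X$ contains a free line and, if $p>0$, that $X$ is Frobenius split. If $d_1,\dots,d_c$ are positive integers with $d_1+\dots+d_c<r$, then a general complete intersection of type $(d_1H,\dots,d_cH)$ is SRC.
\end{theorem}

We first treat linear sections. In index one we obtain a free conic by smoothing two lines on a special section, a technique used for hypersurfaces in \cite[\S2]{Zhu}. A criterion of Starr--Tian \cite{ST} and a vanishing theorem of Petrov \cite{Petrov} then give a very free curve. To raise the degrees, we specialize one equation to a $2\times2$ determinant. This construction is known for Calabi--Yau complete intersections as determinantal splitting \cite{CDLS}. Higher Picard number is handled by the theorem of de Jong--Starr \cite{dJS}. Part (2) of Theorem \ref{main} is reduced to a theorem of Patakfalvi--Zdanowicz \cite{PZ}.

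\section{Fibrations and Deformation Theory}

\begin{notation}\label{family}
For line bundles $L_1,\dots,L_c$ on a smooth projective variety $X$, put $W=\bigoplus_i H^0(X,L_i)$. Let $Y_s$ be the zero scheme of $s=(s_1,\dots,s_c)\in W$, and let $\Y\subset X\times W$ be the universal zero scheme. We say that $s$ is \emph{transverse} at $x\in Y_s$ if $ds_1,\dots,ds_c$ are independent at $x$. We say that $s$ is transverse if this holds at every point of $Y_s$. If the $L_i$ are globally generated, then $\Y$ is a vector bundle over $X$, hence irreducible.
\end{notation}

\begin{lemma}\label{open}
Suppose that some $Y_s$ contains a free (resp.\ very free) curve along which $s$ is transverse. Then a general $Y_s$ contains such a curve, of the same numerical class in $X$. In a smooth projective family, the set of points with SRC geometric fiber is open.
\end{lemma}

\begin{proof}
The map $\Y\to W$ is smooth along the curve $g$, and $H^1(g^*TY_s)=0$. Hence the relative scheme of maps from $\P^1$ is smooth over $W$ at $g$ \cite[II.1.7]{Kollar}. Being free or very free is an open condition on this scheme. The last statement is \cite[IV.3.11]{Kollar}.
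\end{proof}

We use the theorem of de Jong--Starr \cite{dJS} in this form: a morphism from a smooth projective variety to $\P^1$ with SRC general fiber has a section. The next lemma is a standard consequence.

\begin{lemma}\label{section}
Let $Z$ be a smooth projective variety, and let $Z\to\P^1$ be a morphism with SRC general fiber. Then there is a section $\sigma$ such that $\sigma^*T_{Z/\P^1}$ is ample. In particular, $Z$ is SRC.
\end{lemma}

\begin{proof}
We may assume that the fibers have positive dimension. Choose a section $\sigma_0$. As $Z$ is smooth, the morphism is smooth along $\sigma_0$. Every point of an SRC fiber lies on a very free curve of that fiber \cite[IV.3.9]{Kollar}, and such a curve is free in $Z$. Attach these curves to $\sigma_0$ in many distinct fibers. By \cite[II.7.9]{Kollar}, we obtain smoothable combs with handle $\sigma_0$ and arbitrarily many teeth.

A section of $\Omega_{Z/\P^1}$ over such a comb vanishes on every tooth. If there are enough teeth, it also vanishes on the handle. A general smoothing has degree one over $\P^1$, so it is a section $\sigma$. By semicontinuity $H^0(\sigma^*\Omega_{Z/\P^1})=0$, which means that $\sigma^*T_{Z/\P^1}$ is ample. Finally, $\sigma^*TZ$ is an extension of $\O(2)$ by this bundle.
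\end{proof}

Over a base of higher dimension more care is needed, because the preimage of a general curve can be singular when $p>0$. For a morphism $f:Y\to B$ of smooth projective schemes, put
$$\Gamma_f=\{(x,[\xi]) : x\in Y,\ 0\ne\xi\in T^*_{f(x)}B,\ \xi\circ df_x=0\}.$$
This is a closed subset of a projective bundle over $Y$.

\begin{prop}\label{fibration}
Let $B$ be an SRC variety of dimension $m\ge1$, and let $Y$ be a smooth projective scheme of pure dimension. Let $f:Y\to B$ be a morphism satisfying the following conditions:
\begin{enumerate}
\item the general fiber of $f$ is SRC;
\item $\dim\Gamma_f\le m-1$.
\end{enumerate}
Then $Y$ is SRC.
\end{prop}

\begin{proof}
By (1), exactly one component of $Y$ dominates $B$, and $\dim Y\ge m$. Any other component would lie in the image of $\Gamma_f$, contradicting (2). So $Y$ is connected.

Let $E\subset TB$ be the set of tangent vectors $v\in T_{f(x)}B$ such that $\xi(v)=0$ for some $(x,[\xi])\in\Gamma_f$. It has dimension at most $2m-2$, hence codimension at least two in $TB$. Let $M$ be a component of the scheme of very free maps $g:\P^1\to B$. Fix $t\in\P^1$ and a local coordinate at $t$. Since $H^1(g^*TB(-2))=0$, the map $M\to TB$ given by $g\mapsto g'(t)$ is smooth. So the condition $g'(t)\in E$ has codimension at least two in $M$. Letting $t$ vary, we see that a general $g\in M$ satisfies $g'(t)\notin E$ for all $t$. Such a $g$ also meets the open set over which the fibers are SRC.

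The condition on $g'$ says that $f$ and $g$ are transverse. Thus $Z=Y\times_B\P^1$ is smooth. Apply Lemma \ref{section} to its component dominating $\P^1$, and let $h:\P^1\to Y$ be the lift of $g$ given by the section $\sigma$. The image of $df_{h(t)}$ contains $g'(t)$, so $df_{h(t)}$ is surjective by transversality. We obtain an exact sequence
$$0\to\sigma^*T_{Z/\P^1}\to h^*TY\to g^*TB\to0.$$
Both ends are ample, so $h$ is very free.
\end{proof}

\section{Linear Sections}

In this section and the next, $X$ satisfies the hypotheses of Theorem \ref{rankone}. We put $n=\dim X$ and embed $X$ in $\P^N$ by $|H|$.

Let $\ell$ be a free line in a smooth variety $V\subset\P^N$, and put $e=-K_V\cdot\ell$. The bundle $\N_{\ell|V}$ is a globally generated subbundle of $\N_{\ell|\P^N}=\O(1)^{\oplus(N-1)}$ of degree $e-2$. Therefore
\begin{equation}\label{line}
\N_{\ell|V}\cong\O(1)^{\oplus(e-2)}\oplus\O^{\oplus(\dim V-e+1)}.
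\end{equation}
In particular, $2\le r\le n+1$.

\begin{lemma}\label{freeline}
For $c\le r-2$, a general linear section of $X$ of codimension $c$ contains a free line.
\end{lemma}

\begin{proof}
Let $V$ be a smooth linear section containing a free line $\ell$ with $e\ge3$. A summand $\O(1)$ of \eqref{line} maps to $\N_{\ell|\P^N}$ by a nonzero constant vector. So there is a linear form $h$ vanishing on $\ell$ such that $dh:\N_{\ell|V}\to\O(1)$ is an isomorphism on this summand. Then $V\cap\{h=0\}$ is smooth along $\ell$. The normal bundle of $\ell$ in it is a direct summand of $\N_{\ell|V}$, so $\ell$ is free there. We conclude by Lemma \ref{open} and induction on $c$.
\end{proof}

\begin{prop}\label{conic}
Let $V\subset\P^N$ be a smooth variety of dimension $m+1\ge3$ with $\Pic V=\mathbb{Z}H$ and $-K_V=2H$. Assume that $V$ contains a free line. Then some hyperplane section of $V$ contains a free conic in its smooth locus.
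\end{prop}

\begin{proof}
By \eqref{line}, free lines in $V$ have trivial normal bundle. Let $M$ be a component of the scheme of free lines. It is smooth of dimension $m$, and the universal line over $M$ is \'etale over $V$.

We first show that two distinct free lines meet. Choose an irreducible divisor $M'\subset M$. Its lines sweep out a constructible set $D^\circ$ whose closure $D$ is a divisor in $V$. The set $D\setminus D^\circ$ has dimension at most $m-1$, so a general line $\ell_1\in M\setminus M'$ misses it. On the other hand, $\ell_1$ meets $D$ because $D$ is ample. Hence $\ell_1$ meets a line $\ell_2\in M'$.

Let $C=\ell_1\cup\ell_2$, let $x$ be its node, and let $\Pi$ be the plane it spans. The bundle $\N_{C|V}|_{\ell_i}$ contains $\N_{\ell_i|V}=\O^{\oplus m}$ with colength one \cite[Lemma 2.6]{GHS}. Thus
$$\N_{C|V}|_{\ell_i}\cong\O(1)\oplus\O^{\oplus(m-1)}.$$
Now $\N_{C|V}$ is a subbundle of
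$$\N_{C|\P^N}\cong\O_C(2)\oplus\O_C(1)^{\oplus(N-2)},$$
where the projection to the second term is given by the linear forms vanishing on $\Pi$. Every map $\O(1)\to\O(2)$ on $\ell_i$ has a zero. So the summand $\O(1)$ of $\N_{C|V}|_{\ell_i}$ has nonzero projection to the second term.

Let $h$ be a general linear form vanishing on $\Pi$. By what we just proved, $dh:\N_{C|V}\to\O_C(1)$ is an isomorphism on the summand $\O(1)$ over each of the two lines. Also, $dh$ does not vanish on $T_xV$, since $\dim V>\dim\Pi$. Therefore $Y=V\cap\{h=0\}$ is smooth along $C$. The bundle $\N_{C|Y}=\ker(dh)$ is trivial on both lines, hence trivial on $C$.

It follows that $H^1(C,\N_{C|Y})=0$, and that $H^0(C,\N_{C|Y})$ surjects onto the deformation space $T_x\ell_1\otimes T_x\ell_2$ of the node. So $C$ deforms to a smooth conic in the smooth locus of $Y$. The vanishing of $H^1$ also shows that global generation of the normal bundle persists under deformation. Hence a general such conic is free.
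\end{proof}

To pass from free curves to very free curves when $p>0$, we use two results.

\begin{theorem}[\cite{ST} Theorem 3]\label{ST}
Let $p>0$, and let $Y$ be a smooth projective variety with $\Pic Y\cong\mathbb{Z}$ which carries a free rational curve. Then $Y$ is SRC if and only if $H^0(Y,\Omega^i_Y)=0$ for $1\le i\le\dim Y$.
\end{theorem}

\begin{theorem}[\cite{Petrov}]\label{Petrov}
Let $p>0$, let $V$ be a smooth projective Frobenius split variety, and let $A$ be an ample line bundle. Then $H^j(V,\Omega^i_V\otimes A^{-1})=0$ for $i+j<\dim V$.
\end{theorem}

\begin{lemma}\label{lefschetz}
Let $p>0$, and let $Y$ be a general linear section of $X$ with $\dim Y\ge3$. Then $\Pic Y=\mathbb{Z}H$, and $H^0(Y,\Omega_Y^i)=0$ for $0<i<\dim Y$.
\end{lemma}

\begin{proof}
We prove these statements by induction on the codimension, together with
\begin{equation}\label{nakano}
H^j(Y,\Omega_Y^i(-a))=0\qquad\text{for } a\ge1,\ i+j<\dim Y.
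\end{equation}
For $Y=X$ they hold by Theorems \ref{ST} and \ref{Petrov}. Suppose that they hold for $V$, and that $Y$ is a smooth hyperplane section of $V$. There are exact sequences
$$0\to\Omega_V^i(-a-1)\to\Omega_V^i(-a)\to\Omega_V^i|_Y(-a)\to0,$$
$$0\to\Omega_Y^{i-1}(-a-1)\to\Omega_V^i|_Y(-a)\to\Omega_Y^i(-a)\to0.$$
The first gives $H^j(\Omega_V^i|_Y(-a))=0$ for $a\ge1$ and $i+j<\dim Y$. The second then gives \eqref{nakano} by induction on $i$.

Now take $a=0$ and $0<i<\dim Y$. The groups $H^1(\Omega_V^i(-1))$ and $H^1(\Omega_Y^{i-1}(-1))$ vanish. So $H^0(\Omega_V^i)=0$ surjects onto $H^0(\Omega_Y^i)$. Finally, \eqref{nakano} gives $H^j(\O_Y(-a))=0$ for $j=1,2$ and all $a\ge1$. Under this condition, Grothendieck's Lefschetz theorem \cite[XII.3.6]{SGA2} says that $\Pic V\to\Pic Y$ is an isomorphism.
\end{proof}

\begin{prop}\label{linear}
For $c\le r-1$, a general linear section $Y$ of $X$ of codimension $c$ is SRC.
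\end{prop}

\begin{proof}
If $\dim Y=0$, then $r=n+1$. A general curve section of $X$ then has anticanonical class $2H$, so it has degree one. Thus $Y$ is a point.

Otherwise $Y$ is a smooth connected Fano variety. It is rational if $\dim Y\le2$, and it is SRC by \cite{Campana,KMM} if $p=0$. So assume that $\dim Y\ge3$ and $p>0$.

If $c\le r-2$, then $Y$ contains a free line by Lemma \ref{freeline}. If $c=r-1$, then Lemmas \ref{freeline} and \ref{lefschetz} show that Proposition \ref{conic} applies to a general linear section of codimension $r-2$. By Lemma \ref{open}, $Y$ then contains a free curve of degree two. In both cases we conclude by Theorem \ref{ST}, using Lemma \ref{lefschetz} and $H^0(Y,K_Y)=0$.
\end{proof}

\section{A Determinantal Example}

We now build a special, usually singular, complete intersection which is swept out by a pencil of complete intersections of lower degrees.

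\begin{construction}\label{det}
Suppose that $d_1+\dots+d_c<r$ and $d_1\ge2$. Then $c+1\le n$. Choose general sections
$$a_0,a_1\in H^0(X,(d_1-1)H),\quad b_0,b_1\in H^0(X,H),\quad s_i\in H^0(X,d_iH)\ \ (i\ge2).$$
Let $V=\{s_2=\dots=s_c=0\}$, and define
\begin{align*}
Y^*&=\{a_0b_1-a_1b_0=0\}\subset V,\\
\Sigma&=\{a_0=a_1=b_0=b_1=0\}\subset V,\\
Z&=\{t_0a_0+t_1a_1=t_0b_0+t_1b_1=0\}\subset V\times\P^1.
\end{align*}
Thus $Y^*$ is a member of the family of type $(d_1H,\dots,d_cH)$. The fiber of $Z\to\P^1$ over $[1:0]$ is a general complete intersection in $X$ of degrees $(d_1-1,1,d_2,\dots,d_c)$.
\end{construction}

\begin{lemma}\label{small}
The scheme $Z$ is smooth and connected of dimension $n-c$. The subset $\Sigma\times\P^1\subset Z$ is empty or has codimension two. The projection induces an isomorphism of schemes $Z\setminus(\Sigma\times\P^1)\to Y^*\setminus\Sigma$.
\end{lemma}

\begin{proof}
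The two equations of $Z$ are general sections of very ample line bundles on $V\times\P^1$, and $n-c\ge1$. So the first statement is Bertini's theorem. The set $\Sigma$ is empty or has dimension $n-c-3$, which gives the second. Where $a_0\ne0$, the first equation of $Z$ says that $[t_0:t_1]=[-a_1:a_0]$, and the second becomes the equation of $Y^*$. The other three open sets are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
We use induction on $\sum(d_i-1)$, for all $c$ at once. When this number is zero, the theorem is Proposition \ref{linear}. Otherwise we may assume that $d_1\ge2$ and use Construction \ref{det}. The degrees $(d_1-1,1,d_2,\dots,d_c)$ have the same sum as before. So by induction one fiber of $Z\to\P^1$ is SRC, and hence so is the general fiber. By Lemma \ref{section}, $Z$ is SRC.

A general deformation of a very free curve avoids any given subset of codimension two \cite[II.3.7]{Kollar}. By Lemma \ref{small}, we get a very free curve in $Y^*\setminus\Sigma$. This scheme is smooth of dimension $n-c$, so the equations of $Y^*$ are transverse along the curve. By Lemma \ref{open}, a general complete intersection of type $(d_1H,\dots,d_cH)$ carries a very free curve. It is smooth and connected by Bertini's theorem.
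\end{proof}

\section{Proof of the Main Theorem}

From now on $X=X_I$ is a flag variety and $\LL$ is a type on $X$. We use Notation \ref{family} and the following standard facts; see \cite[\S\S2.1, 2.2, 3.1]{BK}.
\begin{enumerate}
\item[(F1)] A line bundle $\sum d_\alpha H_\alpha$ is nef if and only if all $d_\alpha\ge0$. In that case it is the pullback of a very ample bundle on $X_J$, where $J=\{\alpha:d_\alpha>0\}$, and the two bundles have the same sections.
\item[(F2)] The map $X\to X_J$ is smooth. A fiber $F$ is a flag variety with fundamental line bundles $H_\alpha|_F$, $\alpha\in I\setminus J$, and $K_F=K_X|_F$. The map $X_{J\cup J'}\to X_J\times X_{J'}$ is a closed embedding.
\item[(F3)] If $L$ and $L'$ are nef, then the maps $H^0(X,L)\to H^0(F,L|_F)$ and $H^0(X,L)\otimes H^0(X,L')\to H^0(X,L+L')$ are surjective.
\item[(F4)] The variety $X$ is rational, and $TX$ is globally generated. If $p>0$, then $X$ is Frobenius split.
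\end{enumerate}
If $|I|=1$, the Schubert curve is a line, and it is free by (F4). So Theorem \ref{rankone} applies to every flag variety of Picard number one.

For $\alpha\in J\subset I$, define integers $r_\alpha(J)$ and $d_\alpha(J)$ by
$$-K_{X_J}=\sum_{\alpha\in J}r_\alpha(J)H_\alpha,\qquad d_\alpha(J)=\sum_{J_i\subset J}d_{i\alpha}.$$
Then $J$ is nef for $\LL$ if and only if $d_\alpha(J)\ge r_\alpha(J)$ for all $\alpha\in J$.

\begin{lemma}\label{largest}
If $\alpha\in J\subset J'$, then $d_\alpha(J)-r_\alpha(J)\le d_\alpha(J')-r_\alpha(J')$. Consequently, a union of nef subsets is nef, and there is a largest nef subset $J_0$.
\end{lemma}

\begin{proof}
Clearly $d_\alpha(J)\le d_\alpha(J')$. We have $r_\alpha(J)=2-\sum_\gamma\langle\gamma,\alpha^\vee\rangle$, where $\gamma$ runs over the positive roots spanned by the simple roots outside $J$. Each $\langle\gamma,\alpha^\vee\rangle$ is at most zero, and the sum for $J'$ runs over a subset of these roots. So $r_\alpha(J')\le r_\alpha(J)$.
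\end{proof}

For $S\subset\{1,\dots,c\}$, put $J(S)=\bigcup_{i\in S}J_i$.

\begin{lemma}\label{bertini}
A general $s\in W$ is transverse. A general $Y_s$ is nonempty if and only if $|S|\le\dim X_{J(S)}$ for every $S$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and trivialize the $L_i$ near $x$. Let $E_i\subset T_x^*X$ be the pullback of the cotangent space of $X_{J_i}$. By (F1), the differential of a section of $L_i$ vanishing at $x$ lies in $E_i$, and it can be any element of $E_i$. By (F2), $\sum_{i\in S}E_i$ is the pullback of the cotangent space of $X_{J(S)}$.

Suppose that $s$ is not transverse. Then for some nonempty $S$ there are a point $y\in X_{J(S)}$ and nonzero scalars $\lambda_i$ such that
$$s_i(y)=0\quad(i\in S),\qquad\sum_{i\in S}\lambda_i\,ds_i(y)=0.$$
For fixed $(y,[\lambda])$, these are $|S|+\dim X_{J(S)}$ independent linear conditions on $s$. The pairs $(y,[\lambda])$ form a family of dimension $|S|+\dim X_{J(S)}-1$. Hence a general $s$ is transverse.

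It follows that a general $Y_s$ is nonempty if and only if some $s$ vanishes and is transverse at some point. This means that there are linearly independent vectors $e_i\in E_i$. By Rado's theorem \cite{Rado}, such vectors exist if and only if $\dim\sum_{i\in S}E_i\ge|S|$ for all $S$.
\end{proof}

\begin{prop}\label{src}
If no nonempty subset of $I$ is nef for $\LL$, then a general $Y_s$ is SRC.
\end{prop}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Since $I$ is not nef, there is an $\alpha\in I$ with $d_\alpha(I)<r_\alpha(I)$. Let $\pi:X\to X_{I\setminus\{\alpha\}}$ be the projection. Number the bundles so that $d_{i\alpha}>0$ exactly for $i\le b$.

Fix general sections $s_{b+1},\dots,s_c$. They descend to $X_{I\setminus\{\alpha\}}$, and by induction they cut out an SRC variety $B$ there. Put $m=\dim B$. Now choose general $s_1,\dots,s_b$. Then $Y=Y_s$ is a transverse complete intersection in $\pi^{-1}(B)$. Let $f:Y\to B$ be the projection.

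Let $F$ be the fiber of $\pi$ over a fixed point of $B$. It is a flag variety of Picard number one and index $r_\alpha(I)$. By (F3), $Y\cap F$ is a general complete intersection in $F$ of degrees $d_{1\alpha},\dots,d_{b\alpha}$. It is SRC by Theorem \ref{rankone}, so the general fiber of $f$ is SRC. If $m=0$ we are done. Otherwise, by Proposition \ref{fibration}, it is enough to show that $\dim\Gamma_f\le m-1$. This is clear if $b=0$, so assume that $b\ge1$.

Let $\Gamma$ be the set of pairs $(x,[\lambda])$, with $x\in\pi^{-1}(B)$ and $0\ne\lambda\in\bigoplus_{i\le b}L_i^{-1}|_x$, such that
$$s_1(x)=\dots=s_b(x)=0,\qquad\sum_{i\le b}\lambda_i\,ds_i\big|_{\ker d\pi_x}=0.$$
For $i\le b$, the bundle $L_i$ is very ample on the fibers of $\pi$. So by (F3), for a fixed pair $(x,[\lambda])$ these are $b+\dim F$ independent linear conditions on $(s_1,\dots,s_b)$. All pairs $(x,[\lambda])$ form a variety of dimension $m+\dim F+b-1$. Since the sections are general, $\dim\Gamma\le m-1$.

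For $(x,[\lambda])\in\Gamma$, the covector $\sum\lambda_i\,ds_i$ on $\pi^{-1}(B)$ is nonzero by transversality. It vanishes on $\ker d\pi_x$, so it equals $\pi^*\xi$ for a nonzero $\xi\in T^*_{f(x)}B$. This defines a morphism $\Gamma\to\Gamma_f$. The morphism is surjective, because $ds_1,\dots,ds_b$ span the conormal space of $Y$ in $\pi^{-1}(B)$. Hence $\dim\Gamma_f\le m-1$.
\end{proof}

We turn to the opposite case, in which $I$ itself is nef. Call a type \emph{uniruled} if its generic complete intersection has a uniruled component. Here a point is not considered uniruled.

\begin{lemma}\label{specialize}
Suppose that $\LL$ is uniruled. Then for every geometric point $s$ of $W$, every point of $Y_s$ lies on a rational curve contained in $Y_s$.
\end{lemma}

\begin{proof}
Since $\Y$ is irreducible, the components of the generic complete intersection are conjugate. So they are all uniruled, and there is a rational curve in the fiber through the geometric generic point of $\Y$. Every point of $\Y$ is a specialization of the generic point. The limit of this rational curve is a union of rational curves, and it contains the given point; cf.\ \cite[II.2, IV.1]{Kollar}.
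\end{proof}

\begin{lemma}\label{cy}
If $p>0$ and $K_X+\sum L_i=0$, then $\LL$ is not uniruled.
\end{lemma}

\begin{proof}
Sections of $(1-p)K_X$ correspond to $p^{-1}$-linear endomorphisms of $\O_X$ \cite[\S1.3]{BK}. Evaluation at $1$ gives a $p^{-1}$-linear map
$$\Tr:H^0(X,(1-p)K_X)\to k.$$
It is nonzero because $X$ is Frobenius split. The $(p-1)$-st symmetric power of a vector space is spanned by $(p-1)$-st powers, since $(p-1)!\ne0$ in $k$. So by (F3) the sections $(s_1\cdots s_c)^{p-1}$, $s\in W$, span $H^0(X,(1-p)K_X)$. Therefore $\Tr((s_1\cdots s_c)^{p-1})\ne0$ on a dense open subset of $W$.

For $s$ in this subset, a scalar multiple of $(s_1\cdots s_c)^{p-1}$ is a splitting of $X$. It preserves the ideal generated by each $s_i$, so it induces a splitting of $Y_s$. Thus each component $Y'$ of the generic complete intersection is smooth, projective and Frobenius split, with trivial canonical bundle. In particular, Frobenius acts bijectively on $H^{\dim Y'}(Y',\O_{Y'})$. By the main theorem of \cite{PZ}, a smooth projective variety with trivial canonical bundle and with this last property is not uniruled.
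\end{proof}

\begin{prop}\label{nef}
Suppose that $K_X+\sum L_i$ is nef. Then $\LL$ is not uniruled. If moreover $\dim X>0$, then the generic complete intersection is not a single point.
\end{prop}

\begin{proof}
For $p=0$, the first statement follows from adjunction. Let $p>0$. Take a counterexample with $\dim X$ minimal, and then with $\sum_{i,\alpha}d_{i\alpha}$ minimal. Its generic complete intersection is nonempty, so the inequalities of Lemma \ref{bertini} hold.

We claim that $|S|<\dim X_{J(S)}$ for every nonempty $S$. Suppose that equality holds for some nonempty $S$. Choose $s$ which vanishes and is transverse at a point $x$. Let $y\in X_{J(S)}$ be the image of $x$, and let $F$ be the fiber over $y$. The differentials $ds_i$, $i\in S$, form a basis of $T_y^*X_{J(S)}$. So $y$ is an isolated zero of these sections, and the remaining $ds_j$ are independent on $T_xF$. Hence $(L_j|_F)_{j\notin S}$ is a type on $F$ with nonempty generic complete intersection $Y_F$. Keep the $s_i$ with $i\in S$ fixed and vary the others. By (F3), $Y_F$ is then an open and closed part of $Y_{s'}$ for some geometric point $s'$ of $W$. By Lemma \ref{specialize}, it is uniruled. But $K_F+\sum_{j\notin S}L_j|_F$ is nef and $\dim F<\dim X$. This contradicts minimality and proves the claim.

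By Lemma \ref{cy}, there is an $\alpha$ with $d_\alpha(I)>r_\alpha(I)$. We may assume that $d_{1\alpha}>0$. Let $\LL'$ be obtained from $\LL$ by replacing $L_1$ with $L_1-H_\alpha$, or by omitting $L_1$ if $L_1=H_\alpha$. Then $I$ is still nef for $\LL'$. We will show that $\LL'$ is uniruled, which is again a contradiction.

The inequalities of Lemma \ref{bertini} hold for $\LL'$. Indeed, only the sets $S$ containing $1$ with $|S|\ge2$ need to be checked, and for them the claim gives $|S|\le\dim X_{J(S\setminus\{1\})}$. So the generic complete intersection $Y'$ of type $\LL'$ is nonempty. If $L_1$ was omitted, then $Y'=Y_s$ with $s_1=0$, and $Y'$ is uniruled by Lemma \ref{specialize}.

Otherwise, let $s_1',s_2,\dots,s_c$ be the equations of $Y'$. Fix a nonzero $t\in H^0(X,H_\alpha)$ and put $s=(ts_1',s_2,\dots,s_c)$. The schemes $Y_s$ and $Y'$ agree outside $\{t=0\}$. No component of $Y'$ lies in $\{t=0\}$, since the universal family of type $\LL'$ is irreducible and dominates $X$. By Lemma \ref{specialize}, every point of $Y'\setminus\{t=0\}$ lies on an irreducible rational curve in $Y_s$. This curve is contained in $Y'$. Hence $Y'$ is uniruled, and the first statement is proved.

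For the second statement, note that $c\ge1$ because $K_X$ is not nef. Suppose that the generic complete intersection is a single point $x$. It is reduced by Lemma \ref{bertini}. The first $c-1$ equations cut out a smooth curve. Let $C$ be its component through $x$. Then $L_c|_C$ is globally generated of degree one, so $C\cong\P^1$. By adjunction,
$$\Big(K_X+\sum L_i\Big)\cdot C=\deg K_C+1=-1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Proposition \ref{nef} applied to $X_{J_0}$.

For (1), let $F$ be a fiber of $X\to X_{J_0}$. The bundles $L_i|_F$ with $J_i\not\subset J_0$ form a type on $F$. Let $\alpha\in J\subset I\setminus J_0$. The flag variety $F_J$ is a fiber of $X_{J\cup J_0}\to X_{J_0}$. So the two integers attached to $\alpha$ and $J$ on $F$ are $r_\alpha(J\cup J_0)$ and $d_\alpha(J\cup J_0)$. If $J$ is nef for the type on $F$, then $J\cup J_0$ is nef for $\LL$ by Lemma \ref{largest}, and hence $J=\emptyset$. By Proposition \ref{src}, a general complete intersection of this type in $F$ is SRC.

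Now consider the irreducible variety
$$T=\{(y,s)\in X_{J_0}\times W: s_i(y)=0\text{ whenever }J_i\subset J_0\}.$$
The pairs $(y,s)$ for which the remaining equations are transverse on the fiber over $y$, and cut out an SRC variety there, form an open subset of $T$. By (F3) and the previous paragraph, this subset is nonempty. The scheme $Y_0$ is the geometric generic fiber of $T\to W$, so its generic points map to the generic point of $T$. Hence the general fiber of $Y\to Y_0$ over each component is SRC. In particular it is nonempty, and the proper map $Y\to Y_0$ is surjective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Condition (3) implies (1) by Proposition \ref{src}, and (1) implies (2) by Lemma \ref{open}. If (2) holds, then $Y_0$ is nonempty and rationally chain connected. It is smooth by Lemma \ref{bertini}, so it is either uniruled or a single point. By Theorem \ref{main}(2) we get $J_0=\emptyset$, which is (3).

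Suppose now that $Y$ is uniruled. If the general fibers of $Y\to Y_0$ were points, then $Y_0$ would be uniruled as well. So they have positive dimension. A very free curve in a general fiber is then free in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Being a smooth Fano variety is an open condition in flat projective families. So the generic complete intersection is Fano. It is rationally chain connected by \cite{Campana,KMM}, and Corollary \ref{equiv} applies.
\end{proof}

\end{document}
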